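\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\title[Prescribing the Robin parameters with a closed nodal line]{The set of Robin parameters giving an interior nodal domain can be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Kennedy showed that for each positive Robin parameter there is a planar domain of given area whose second eigenfunction has an interior nodal domain. We show that the set of all parameters for which this happens can be prescribed exactly. Any open subset of $(0,\infty]$ which stays away from zero, and which is either bounded or contains $\infty$, occurs for a domain with given area and four holes. For bounded sets these conditions are also necessary. In particular, Kennedy's conjecture that an interior nodal domain persists when the parameter increases is false.
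\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a bounded Lipschitz domain $\Omega\subset\R^2$ and $\beta\in(0,\infty]$, we write $\mu_1(\Omega,\beta)<\mu_2(\Omega,\beta)\le\dots$ for the eigenvalues of
\begin{equation}
\label{eq:robin}
\begin{aligned}
-\Delta u&=\mu u\quad&&\text{in }\Omega,\\
\partial_\nu u+\beta u&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The normal $\nu$ points outwards, $\beta=\infty$ stands for the Dirichlet condition, and $\lambda_1(\Omega):=\mu_1(\Omega,\infty)$. A second eigenfunction $\psi$ has exactly two nodal domains. We study the possibility that one of them is interior, that is, for a suitable choice of sign,
\begin{equation}
\label{eq:property}
\{x\in\Omega:\psi(x)\le0\}\Subset\Omega .
\end{equation}

Payne \cite{payne} conjectured that the nodal line is never closed in the Dirichlet case. For convex planar domains this was proved in \cite{melas,aless}. Recent preprints establish it for simply connected planar domains \cite{clz} and for convex domains in all dimensions \cite{sun}. The first counterexample is due to M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{hhn}, and a computer-assisted example with six holes was given in \cite{dgh}. Freitas and Leylekian \cite{fl1,fl2} found closed Dirichlet and Neumann nodal lines on domains with one hole. Their nodal lines surround the hole, so \eqref{eq:property} does not hold in those examples.

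For the Robin problem, set
\[
S(\Omega):=\{\beta\in(0,\infty]:\mu_2(\Omega,\beta)\text{ is simple and \eqref{eq:property} holds}\}.
\]
Kennedy \cite[Theorem~1.1]{kennedy} proved that, given $\beta>0$ and $M>0$, there is a Lipschitz domain of area $M$, with an unspecified number of holes, such that $\beta\in S(\Omega)$. He observed that $S(\Omega)$ always stays away from zero. He also conjectured \cite[Conjecture~1.4]{kennedy} that once \eqref{eq:property} holds for some parameter, it holds for all larger ones, including $\infty$. Our main result prescribes the whole set $S(\Omega)$ instead of one of its points.

\begin{theorem}
\label{th:main}
Let $M>0$ and let $m\ge3$ be an integer. Let $S$ be an open subset of $(0,\infty]$ with $\inf S>0$ which is either bounded or contains $\infty$. There is a bounded domain $\Omega\subset\R^2$ of class $C^m$, with area $M$ and exactly four holes, such that
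\[
S(\Omega)=S .
\]
Moreover, for $\beta\in(0,\infty]\setminus S$ no second eigenfunction has a nodal domain compactly contained in $\Omega$.
\end{theorem}

\begin{remark}
(i) The choice $S=(\beta_0,\infty]$ gives one domain for which the conclusion of Kennedy's theorem holds for all $\beta>\beta_0$ at once, the Dirichlet case included.

(ii) The choice $S=(\beta_0,\beta_1)$ disproves both assertions of Kennedy's conjecture. If we remove a Cantor set from this interval, the interior nodal domain is lost and regained infinitely often.

(iii) The number of holes does not depend on $S$ or $M$, and no computer calculation is involved.
\end{remark}

The first two hypotheses on $S$ cannot be relaxed.

\begin{proposition}
\label{prop:nec}
For every bounded Lipschitz domain $\Omega\subset\R^2$, the set $S(\Omega)\cap(0,\infty)$ is open and $\inf S(\Omega)>0$. Hence a bounded set $S\subset(0,\infty)$ equals $S(\Omega)$ for some Lipschitz domain of area $M$ if and only if it is open and $\inf S>0$.
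\end{proposition}

We leave open whether sets whose boundary accumulates at infinity can be realised, and whether fewer than four holes suffice.

As in \cite{hhn}, we join a disc to a surrounding region by small openings. As in \cite{kennedy}, we use the oscillating boundaries of Dancer and Daners \cite{dd} to change the effective boundary condition. On the disc, the eigenfunction is then close to a combination of five Poisson kernels; boundary kernels and small openings are also used together in \cite{clz}, for a different purpose. Two further ingredients are needed. First, chains of small rooms placed in the openings allow the ratios of the five coefficients to approximate arbitrary positive functions of $\beta$. We use this to make the nodal line almost touch the boundary, at a point which moves with $\beta$. Second, the shape of the boundary along the path of this point acts on the boundary minimum of $\psi$, as a function of $\beta$, through an elliptic operator of order $-3$. Inverting this operator gives exact control of the sign of the minimum.

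Section~\ref{sec:prelim} contains general facts about eigenfunctions and the proof of Proposition~\ref{prop:nec}. In Section~\ref{sec:domain} we deduce Theorem~\ref{th:main} from two technical results, which are proved in Sections~\ref{sec:control} and~\ref{sec:real}.

\section{Basic properties of the eigenfunctions}
\label{sec:prelim}

We identify $\R^2$ with $\mathbb C$ and write $x=re^{i\theta}=e^\zeta$, where $\zeta=s+i\theta$. A function on a domain is \emph{positive near} a set $E$ if it is positive on the intersection of the domain with a neighbourhood of $E$. We abbreviate the H\"older space $C^{j,1/2}$ to $\CC^j$.

\begin{lemma}
\label{lem:hopf}
Let $\beta<\infty$ and let $u\not\equiv0$ solve \eqref{eq:robin} near a point $x$ of a Lipschitz boundary. Then $u$ is H\"older continuous up to the boundary, with local bounds in terms of its $L^2$-norm which are uniform for bounded $\beta$ and $\mu$. If $u\ge0$ near $x$, then $u(x)>0$.
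\end{lemma}

\begin{proof}
Flatten the boundary by a bi-Lipschitz map. The boundary term in the weak formulation becomes $\beta\int b(\theta)uv\,d\theta=\beta\iint_{s<0} b(\theta)\partial_s(uv)\,ds\,d\theta$ with $b$ bounded. The even reflection of $u$ therefore solves a uniformly elliptic equation in divergence form with bounded coefficients. Now apply the interior Harnack and H\"older estimates \cite[Theorems~8.20 and~8.24]{gt}.
\end{proof}

Together with Hopf's lemma, this shows for every $\beta\in(0,\infty]$ that a solution which is positive near a smooth boundary point has $-\partial_\nu u>0$ there. The converse follows from the boundary condition.

If a second eigenfunction has a nodal domain $U\Subset\Omega$, then $\mu_2(\Omega,\beta)=\lambda_1(U)\ge\lambda_1(\Omega)$. Since $\mu_2$ increases with $\beta$, we obtain the criterion used in \cite{kennedy}:
\begin{equation}
\label{eq:small}
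\mu_2(\Omega,\beta_-)<\lambda_1(\Omega)\ \Longrightarrow\ \text{no interior nodal domain for }\beta\le\beta_- .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
The inequality in \eqref{eq:small} holds for small $\beta_->0$ by \cite[proof of Proposition~1.3]{kennedy}. For finite $\beta$, Lemma~\ref{lem:hopf} shows that \eqref{eq:property} is equivalent to $\psi>0$ on $\partial\Omega$. A simple eigenvalue stays simple for nearby $\beta$. Its eigenfunction varies continuously in $L^2(\Omega)$, hence in $C(\overline\Omega)$ by the same lemma. This proves openness. The last assertion follows from Theorem~\ref{th:main}.
\end{proof}

\begin{lemma}
\label{lem:h3}
Let $\Delta u+Vu=0$ in a rectangle in $\{s<0\}$ with one side on $\{s=0\}$, and let $u_s+\beta bu=0$ on that side. Suppose $V$ and $b\ge1/2$ are bounded in $C^2$. Away from the other three sides, the $H^3$-norm of $u$ is at most $C\|u\|_{L^2}$, with $C$ independent of $\beta\in(0,\infty]$. In particular, $L^2$-convergence of such solutions implies local $C^1$-convergence up to $\{s=0\}$.
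\end{lemma}

\begin{proof}
For $j=0,1,2$ in turn, differentiate $j$ times in $\theta$ and test with $\partial_\theta^ju$ times the square of a cut-off function. This bounds $\int|\nabla\partial_\theta^ju|^2+\beta\int_{s=0}|\partial_\theta^ju|^2$ locally, because the terms containing derivatives of $b$ are controlled by the same quantities for smaller $j$. The equation gives the remaining derivatives.
\end{proof}

In a \emph{weighted problem} we impose $\partial_\nu u+\beta bu=0$ for a function $b$ on the boundary, with the Dirichlet condition where $b=\infty$. Let $T_\beta$ be the resolvent at $-1$, extended by zero to $L^2(\R^2)$. It will always be compact. Given $\beta_->0$, a compact interval $I\subset(\beta_-,\infty)$ and an integer $q$, let
\[
Y:=\{f\in C([\beta_-,\infty]): f|_I\in C^q(I)\},
\]
with the sum of the two norms. We write $Y(Z)$ for the same space of functions with values in a Banach space $Z$.

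\begin{lemma}
\label{lem:conv}
Suppose that a sequence of weighted problems satisfies $T^{(p)}_\beta\to T_\beta$ in norm for each $\beta\in[\beta_-,\infty]$. Suppose that for these $\beta$ the second eigenvalue of the limit problem is simple, and that its eigenfunction can be normalised by $\int\psi\xi=1$ for a fixed $\xi\in L^2$. Then the second eigenvalues and normalised eigenfunctions converge in $Y$ and $Y(L^2)$, respectively. For large $p$ they extend holomorphically to a fixed complex neighbourhood of $I$, where they are uniformly bounded, the eigenfunctions in $H^1$.
\end{lemma}

\begin{proof}
All resolvents decrease with $\beta$, and $T_\beta$ is norm continuous on $[\beta_-,\infty]$. Comparison with the values on a fine partition shows that the convergence is uniform. For $\beta'\in I$, the forms at $\beta$ and $\beta'$ differ by at most $|\beta-\beta'|/\beta'$ times the form at $\beta'$. The Neumann series for the resolvent on a small circle around the second eigenvalue thus gives the uniform holomorphic extension (cf.~\cite[Section~VII.4]{kato}). Vitali's theorem gives convergence of the derivatives.
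\end{proof}

We will also deform all domains by a diffeomorphism from a $C^1$-compact family. After pulling back, the forms and the squared $L^2$-norms for two diffeomorphisms $\Phi,\Phi'$ agree up to a factor $1+O(\|\Phi-\Phi'\|_{C^1})$, uniformly in $p$ and $\beta$. Hence the eigenpairs depend continuously on $\Phi$ in the above norms, and convergence for each $\Phi$ is automatically uniform in $\Phi$.

\section{The domain and proof of Theorem~\ref{th:main}}
\label{sec:domain}

Let $D$ be the unit disc, and let $j_0=2.404\ldots$ and $j_1=3.831\ldots$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. The five points of $\partial D$ with arguments $\theta_j=(2j-1)\pi/5$, $j=1,\dots,5$, will be called \emph{poles}. For $j_0<k<j_1$, the solution of $\Delta u+k^2u=0$ with boundary values $2\pi\delta_0$ is $\sum_{l\in\mathbb Z} e^{il\theta}J_l(kr)/J_l(k)$. Its inward normal derivative at $\theta\neq0$ is
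\[
K(\theta)=\frac1{2\sin^2(\theta/2)}+d_0+2\sum_{l\ge1}d_l\cos l\theta,
\qquad d_l=\frac{kJ_{l+1}(k)}{J_l(k)} .
\]
Put $a^+=(1,1,1,1,1)$, and let $\mathbf e_1,\dots,\mathbf e_5$ be the standard basis of $\R^5$.

\begin{lemma}
\label{lem:bessel}
We have $K(\pi)<0$ for all $k\in(j_0,j_1)$. There are $j_0<k_0<k_*<j_1$ and $a^-\in(0,\infty)^5$, with $a^-_j=a^-_{6-j}$, such that for $k\in[k_0,k_*]$ the functions $K^\pm(\theta)=\sum_ja_j^\pm K(\theta-\theta_j)$ satisfy
\[
K^+>0\text{ everywhere},\qquad K^-(0)<0,\qquad K^->0\text{ for }\pi/5\le|\theta|\le\pi .
\]
\end{lemma}

\begin{proof}
Let $j_{l,i}$ be the positive zeros of $J_l$. We use the classical formulae \cite{watson}
\[
d_l=\sum_i\frac{2k^2}{j_{l,i}^2-k^2},\qquad \frac{k^2}{d_l}=2(l+1)-d_{l+1}.
\]
We have $d_0<0$, $d_1>d_2>\dots>0$ and $d_l=k^2/(2l)+O(l^{-2})$. Moreover $d_1/d_2=(6-d_3)/(4-d_2)\ge3/2$, so $d_1-d_2\ge d_1/3\ge k^2/12>1/4$. Hence $K(\pi)\le\frac12-2(d_1-d_2)<0$.

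As $k\uparrow j_1$ we have $d_0\to0$ and $d_1\to\infty$, and $K^+/5$ tends to
\[
f(\theta)=\frac5{2\cos^2(5\theta/2)}+2\sum_{p\ge1}(-1)^pd_{5p}\cos5p\theta ,
\]
where now $k=j_1$. Let $T$ be the Jacobi matrix with diagonal $2,4,6,\dots$ and off-diagonal entries $-k$. For $l\ge3$ the matrix $2l+T$ is positive definite, and it maps $(J_{l+1},J_{l+2},\dots)$ to $(kJ_l,0,\dots)$. Thus
\[
d_l=k^2\bigl((2l+T)^{-1}\bigr)_{11}=k^2\int_0^\infty e^{-2lt}(e^{-tT})_{11}\,dt,
\]
and so $d_{5p}=\int x^p\,d\varrho(x)$ for a positive measure $\varrho$ on $(0,1)$. Since $\sum_{p\ge1}(-x)^p\cos pt\ge-x/(1+x)$, with equality at $t=0$, we get
\[
f(\theta)\ge f(0)=\frac52-2\int\frac{x\,d\varrho}{1+x}\ge\frac52-2d_5+d_{10}.
\]
At $k=j_1$ we have $14.68<k^2<14.69$, $d_2=4$ and $d_3=6-k^2/4<2.34$. Therefore $d_5\le k^2/(12-d_3)<1.53$ and $d_{10}>k^2/22>0.66$, which gives $f(0)>0$.

With $a_j^-=1-1.1f(0)d_1^{-1}\cos\theta_j$, the function $K^-/5$ tends to $f(\theta)-1.1f(0)\cos\theta$. This is negative at $0$ and positive for $|\theta|\ge\pi/5$. Both limits are uniform after multiplication by $\cos^2(5\theta/2)$. We fix $k_*$ close to $j_1$, take the corresponding $a^-$, and choose $k_0$ close to $k_*$.
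\end{proof}

Let $\Gamma=\{e^{i\theta}:|\theta|\le\theta_\Gamma\}$ with $\theta_\Gamma<\pi/20$. Denote by $\sigma_1(\beta)<\sigma_2(\beta)\le\dots$ the eigenvalues of $D$ with the Robin condition on $\Gamma$ and the Dirichlet condition elsewhere. If $\mu$ is not one of them and $a\in\R^5$, let $u[a]$ solve
\begin{equation}
\label{eq:core}
\begin{gathered}
\Delta u+\mu u=0\ \text{ in }D,\qquad \partial_\nu u+\beta u=0\ \text{ on }\Gamma,\\
u=2\pi\sum_ja_j\delta_{\theta_j}\ \text{ on }\partial D\setminus\Gamma .
\end{gathered}
\end{equation}
This means that $u[a]$ is the corresponding combination of harmonic Poisson kernels, cut off outside small neighbourhoods of the poles, plus an element of the form domain. If $a_j>0$, the Poisson kernel dominates at the $j$th pole, and $u[a]$ is positive near it.

\begin{lemma}
\label{lem:arc}
If $\Gamma$ is short enough, then for all $\beta\in(0,\infty]$ we have $\sigma_2(\beta)>k_*^2$ and the following hold.
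\begin{itemize}
\item[(i)] For $\mu\in[k_0^2,k_*^2]$, $u[a^+]$ is positive near $\partial D$, while $u[a^-]$ is positive near the arc $|\theta|\ge\pi/5$ and negative near $\Gamma$.
\item[(ii)] For $\mu\in(\sigma_1(\beta),k_*^2]$, $u[\mathbf e_3]$ is negative near $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
As $\Gamma$ shrinks to the point $1$, the resolvents converge in norm to the Dirichlet resolvent. This is uniform in $\beta$, by comparison with $\beta=0$. So $\sigma_1\to j_0^2$ and $\sigma_2\to j_1^2$. In case (i), the difference between $u[a^\pm]$ and its Dirichlet counterpart tends to zero in $L^2$, hence in $C^1$ on compact subsets of $\overline D\setminus\{1\}$. Lemma~\ref{lem:bessel} then gives the stated signs outside a small fixed set $U=D\cap B_\delta(1)$, and gives $\pm u[a^\pm]>0$ on $\partial U\cap D$. The maximum principle holds in $U$, since its first eigenvalue is large even with the Neumann condition on $\partial U\cap\partial D$. So the sign extends to $U$.

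For (ii), apply the same argument to $(\mu-\sigma_1)u[\mathbf e_3]$, which has no singularity at $\mu=\sigma_1$. Its Dirichlet counterpart has negative inward derivative at $1$ for every $\mu\in[j_0^2,k_*^2]$. For $\mu>j_0^2$ this is the inequality $K(\pi)<0$, and for $\mu=j_0^2$ the function is a negative multiple of $J_0(j_0r)$.
\end{proof}

We fix such a $\Gamma$. The eigenvalue $\mu$ will be supplied by the annular sector
\[
A=\{1<r<r_*,\ \pi/10<\theta<19\pi/10\},
\]
with $r_*$ chosen so that $\lambda_1(A)=k_*^2$. Since $S(t\Omega)=t^{-1}S(\Omega)$, it suffices to prove Theorem~\ref{th:main} for $M=|D|+|A|$. Choose compact intervals $I_0\subset I_1\subset I_2\subset I$ in $(0,\infty)$, each in the interior of the next, with $\partial S$ in the interior of $I_0$. Put $q=m+7$.

Separation of variables, with angular frequency $5/9>1/2$, gives $k_*^2\ge\pi^2/(r_*-1)^2$. With the Neumann condition on the outer arc of $A$, the radial trial function $\sin\frac{\pi(r-1)}{2(r_*-1)}$ shows that the first eigenvalue is at most $k_*^2/4+25/81<4$. It remains below $4$ if the Neumann condition is imposed only on a sufficiently long closed arc $\Gamma_1$ in the interior of the outer arc. Let $\Gamma_2$ be another closed arc there, disjoint from $\Gamma_1$.

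Let $\Lambda(\beta)$ be the first eigenvalue of the weighted problem on $A$ with a large constant weight on $\Gamma_1$, weight $1$ on $\Gamma_2$, and weight $\infty$ elsewhere. It increases continuously from $\Lambda(0)<j_0^2$ to $\Lambda(\infty)=k_*^2$. We take the weight on $\Gamma_1$ so large, and $\Gamma_2$ so short, that $\Lambda(\min I)>k_0^2$. Let $\Lambda(\beta_c)=j_0^2$. As $\sigma_1(\beta_c)<j_0^2=\sigma_1(\infty)$, a number $\beta_-$ slightly below $\beta_c$ satisfies
\begin{equation}
\label{eq:order}
\Lambda(\beta_-)<j_0^2,\qquad
\sigma_1(\beta)<\Lambda(\beta)<\sigma_2(\beta)\quad\text{for }\beta\in[\beta_-,\infty].
\end{equation}
From now on $u_\beta[a]$ denotes the solution of \eqref{eq:core} with $\mu=\Lambda(\beta)$, and $Y$ refers to these $\beta_-$, $I$ and $q$.

Let all $a_j>0$. Green's formula with the first eigenfunction $\varphi>0$ gives
\[
(\Lambda-\sigma_1)\int_Du_\beta[a]\,\varphi=2\pi\sum_ja_j\partial_\nu\varphi(e^{i\theta_j})<0,
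\]
so $u_\beta[a]$ takes negative values. Its restriction to a nodal domain which stays away from the poles has Rayleigh quotient $\Lambda$. Since $\Lambda<\sigma_2$, there cannot be two such domains. Hence \emph{there is exactly one negative nodal domain, and each positive one reaches a pole}.

Given a closed arc $\Gamma'$ in the interior of $\Gamma$, call $u=u_\beta[a]$ \emph{enclosed} if it is positive near the closure of $\partial D\setminus\Gamma'$. By the preceding paragraph, this is equivalent to the following condition.
\begin{itemize}
\item[($*$)] There is a simple arc in $D$, joining the endpoints of $\Gamma'$ and radial near them, on which $u>0$. At its endpoints $-\partial_\nu u>0$, and $u<0$ somewhere between this arc and $\Gamma'$.
\end{itemize}
Condition ($*$) is stable, among functions satisfying a Robin or Dirichlet condition, under perturbations which are small locally uniformly in $D$ and in $C^1$ near $\Gamma'$.

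\begin{lemma}
\label{lem:touch}
Put $\chi=u_\beta[a^+]$ and $y=u_\beta[\mathbf e_1-\mathbf e_5]/\chi$. There are a smooth map $a^*:I\to(0,\infty)^5$ and an arc $\Gamma'$ centred at $1$ such that, for $\beta\in I$, the function $u_\beta[a^*]$ is enclosed, $w^*=u_\beta[a^*]/\chi$ has a double zero along $\Gamma'$ at $1$, and
\[
\chi>0,\qquad y_\theta>0,\qquad w^*_{\theta\theta}>0\qquad\text{on }\Gamma'.
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:hopf} and~\ref{lem:arc}, there is a unique $t(\beta)>0$ such that $a^*=a^-+ta^+$ makes $u=u_\beta[a^*]$ vanish at $1$. The function $u$ is even in $\theta$ and positive near an arc containing all the poles. So it has exactly two nodal domains. It is analytic up to the interior of $\Gamma$. Its leading Taylor term at $1$ is harmonic and satisfies the Neumann condition, so it equals $c\re(\theta+is)^p$ with $c\ne0$ and $p\ge2$.

If $p\ge3$, four consecutive sectors at $1$ have alternating signs. Joining the first to the third within their nodal domain separates the second from the fourth, which is impossible. If $p=2$ and $c<0$, joining the two negative sectors separates the positive one from the poles, which is also impossible. Thus $u_{\theta\theta}(1)>0$, and $u$ is negative on the radius near $1$.

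The odd function $u_\beta[\mathbf e_1-\mathbf e_5]$ is nonnegative in the upper half-disc. Otherwise a negative nodal domain there and its mirror image would give $\sigma_2\le\Lambda$. Its leading term at $1$ has the above form with $p$ odd, and does not change sign in a quadrant. So $p=1$ and $y_\theta(1)>0$.

By compactness of $I$, the three inequalities hold on a short arc $\Gamma'$. Then $u>0$ at its endpoints, which can be joined within the positive nodal domain. This gives ($*$).
\end{proof}

We now make the double zero move. Let $\phi$ be an affine map of $I$ onto $[-1,1]$, and put $\vartheta=\phi/n$ for a large integer $n$. Since $y_\theta>0$, there are unique functions $\alpha,\alpha'$ of $\beta$ such that $w^0=w^*+\alpha+\alpha'y$ satisfies
\begin{equation}
\label{eq:double}
w^0=w^0_\theta=0\quad\text{at }e^{i\vartheta(\beta)} .
\end{equation}
They are $O(1/n)$ together with each derivative. We have $w^0=u_\beta[a^0]/\chi$, where $a^0=a^*+\alpha a^++\alpha'(\mathbf e_1-\mathbf e_5)$. For large $n$, the entries of $a^0$ are positive, $u_\beta[a^0]$ is enclosed, and $w^0_{\theta\theta}>0$ on $\Gamma'$.

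Next we deform the boundary. Let $X$ be the real Banach space of $2\pi i$-periodic holomorphic functions on $\{s<0\}$ which vanish at $s=-\infty$ and are of class $\CC^{m+1}$ up to $s=0$. Fix smooth cut-off functions $\kappa,\kappa_0$ supported in $\{-1<s\le0,\ |\theta|<\theta_\Gamma\}$. We require $\kappa=1$ near $\Gamma'$, $\kappa_s=0$ on $s=0$, and $\kappa_0=1$ near $\supp\kappa$. For small $h\in X$ put
\[
\Phi_h(e^\zeta)=\exp\bigl(\zeta+\kappa_0(\zeta)h(\zeta)\bigr),
\]
extended by the identity. We pose \eqref{eq:core} on $\Phi_h(D)$ and pull it back to $D$, allowing also a source term $F\in L^2(Z)$, where $Z=\supp\nabla\kappa$. Near $\supp\kappa$ the map is conformal, and in the coordinate $\zeta$ the problem reads
\begin{equation}
\label{eq:conf}
\Delta u+\mu b^2u=F,\qquad (u_s+\beta bu)|_{s=0}=0,\qquad b=|e^{\zeta+h}(1+h')| .
\end{equation}
We denote the solution by $u(\beta,\mu,a,F,h)$. The next two theorems are proved in Sections~\ref{sec:control} and~\ref{sec:real}.

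\begin{theorem}
\label{th:control}
Let $n$ be large. There are a neighbourhood $\mathcal U$ of $(\Lambda,a^0,0,0)$ in $C^q(I;\R\times\R^5\times L^2(Z)\times\R)$ and a continuous map $H:\mathcal U\to X$ such that $h=H(\mu,a,F,\tau)$ satisfies
\[
\min_{\Gamma'}\frac{u(\beta,\mu(\beta),a(\beta),F(\beta),h)}{u(\beta,\mu(\beta),a^+,0,h)}=\tau(\beta)\qquad\text{for all }\beta\in I_1,
\]
the denominator being positive. Moreover $H(\Lambda,a^0+\tau a^+,0,\tau)=0$ for small $\tau$.
\end{theorem}

\begin{theorem}
\label{th:real}
There is $\rho_0>0$ with the following property. Let $a\in Y^5$ have positive entries, let $\eta>0$, and let $E\subset D$ be an open set whose closure meets $\partial D$ only in the interior of $\Gamma$. Then there is a smooth bounded domain $\Omega_0\supset E$ with four holes, which agrees with $D$ in the sector $|\theta|<\theta_\Gamma$ and has area within $\eta$ of $M$, such that for $\|h\|_X\le\rho_0$ the domain $\Omega_h=\Phi_h(\Omega_0)$ satisfies the following.
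\begin{itemize}
\item[(i)] $\mu_2(\Omega_h,\beta)$ is simple for $\beta\in[\beta_-,\infty]$, and $\mu_2(\Omega_h,\beta_-)<\lambda_1(\Omega_h)$.
\item[(ii)] For suitably normalised eigenfunctions $\psi_{\beta,h}$,
\[
\|\mu_2(\Omega_h,\cdot)-\Lambda\|_Y+\|\psi_{\cdot,h}\circ\Phi_h-u(\cdot,\Lambda,a,0,h)\|_{Y(H^1(E))}<\eta .
\]
In these norms the eigenpair is continuous in $h$ for the $C^1$-topology.
\item[(iii)] For $\beta\in[\beta_-,\infty]$, $\psi_{\beta,h}$ is positive near some point of $\partial\Omega_h$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $n$ as in Theorem~\ref{th:control}. Choose a smooth function $\tau_0$ on $I$ which vanishes on $I_0$ and is negative to its left. To the right of $I_0$ we take it positive if $\infty\in S$, and negative otherwise. Put $a=a^0+\tau_0a^+$ on $I$. We take $\tau_0$ so small that $a$ has positive entries, $u_\beta[a]$ is enclosed, and $(\Lambda,a,0,\tau_0)$ is an interior point of $\mathcal U$ at which $H$ vanishes. Note that $\min_{\Gamma'}u_\beta[a]/\chi=\tau_0(\beta)$.

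Call $u$ \emph{good} if it is enclosed and $-\partial_\nu u>0$ on $\Gamma'$. Call it \emph{bad} if $-\partial_\nu u<0$ somewhere on $\Gamma'$. By Lemma~\ref{lem:arc}, $u_\beta[a^+]$ is good for $\beta\ge\min I$. By the same lemma and compactness, for small $\delta>0$ the vector $\tilde a=\mathbf e_3+\delta a^+$ gives $-\partial_\nu u_\beta[\tilde a]<0$ on all of $\Gamma'$, for all $\beta\in[\beta_-,\infty]$.

We extend $a$ beyond each end of $I$ by interpolating linearly, over a short interval, to a constant vector. On the left this vector is $\tilde a$. On the right it is $a^+$ if $\infty\in S$, and $\tilde a$ otherwise. Goodness, and badness at a given point, are open and convex conditions. So $a\in Y^5$, and for $\beta\in[\beta_-,\infty]\setminus I_0$ the function $u_\beta[a(\beta)]$ is good if $\beta\in S$ and bad if $\beta\notin S$.

By compactness, finitely many arcs as in ($*$) serve for all $\beta\in I$ and all $\beta\in S\setminus I$. Choose $E$ to contain these arcs, the regions they cut off, and a neighbourhood in $D$ of $\supp\kappa_0$. Apply Theorem~\ref{th:real}. By Lemma~\ref{lem:h3}, if $\rho\le\rho_0$ and $\eta$ are small, then for $\|h\|_X\le\rho$ the function $\psi_{\beta,h}\circ\Phi_h$ satisfies ($*$) for these $\beta$. For $\beta\in[\beta_-,\infty]\setminus I_1$ it also inherits the strict sign condition on $\Gamma'$ from $u_\beta[a(\beta)]$. We may further assume that $t_h=(M/|\Omega_h|)^{1/2}$ is so close to $1$ that $t_h\partial S$ lies in the interior of $I_0$. We now fix $\rho$.

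Let $\tau_1$ be smooth on $(0,\infty)$, positive on $S$ and zero elsewhere. For $\epsilon>0$ define, on $I$,
\begin{gather*}
\mu_h=\mu_2(\Omega_h,\cdot),\qquad \tau_h=\tau_0+\epsilon\tau_1(\cdot/t_h),\\
v_h=\psi_{\cdot,h}\circ\Phi_h-u(\cdot,\mu_h,a,0,h),\qquad F_h=2\nabla\kappa\cdot\nabla v_h+v_h\Delta\kappa .
\end{gather*}
Then $\kappa v_h=u(\cdot,\mu_h,0,F_h,h)$, so
\begin{equation}
\label{eq:ident}
\psi_{\beta,h}\circ\Phi_h=u(\beta,\mu_h,a,F_h,h)\quad\text{near }\Gamma'.
\end{equation}
The quadruple $(\mu_h,a,F_h,\tau_h)$ is within $C(\eta+\epsilon)$ of $(\Lambda,a,0,\tau_0)$. For small $\eta$ and $\epsilon$, the map $h\mapsto H(\mu_h,a,F_h,\tau_h)$ therefore sends the ball $\|h\|_X\le\rho$ into itself. In the $C^1$-topology this ball is compact and the map is continuous. By Schauder's theorem it has a fixed point $h$.

By \eqref{eq:ident} and Theorem~\ref{th:control}, for $\beta\in I_1$ we have $\psi_{\beta,h}>0$ on $\Phi_h(\Gamma')$ if and only if $\tau_h(\beta)>0$, that is, if and only if $\beta\in t_hS$. Whenever ($*$) holds, Courant's theorem confines the negative nodal domain to the region cut off by the arc, and $\psi_{\beta,h}>0$ in the rest of $\Omega_h$. Consequently \eqref{eq:property} holds for every $\beta\in t_hS$.

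If $\beta\ge\beta_-$ and $\beta\notin t_hS$, the negative nodal domain reaches $\Phi_h(\Gamma')$; when the boundary minimum is zero, this follows from Lemma~\ref{lem:hopf}. The positive nodal domain reaches the boundary by Theorem~\ref{th:real}(iii). For $\beta\le\beta_-$ there is no interior nodal domain, by \eqref{eq:small}. Hence $\Omega=t_h\Omega_h$ has all the required properties.
\end{proof}

\section{The control of the boundary minimum}
\label{sec:control}

We prove Theorem~\ref{th:control} by the implicit function theorem. In this section we write
\[
\chi=u(\beta,\mu,a^+,0,h),\qquad
w=\frac{u(\beta,\mu,a,F,h)}{\chi},\qquad
y=\frac{u(\beta,\mu,\mathbf e_1-\mathbf e_5,0,h)}{\chi}.
\]
The parameters stay close to $\mu=\Lambda(\beta)$, $a=a^0(\beta)$, $F=0$, $h=0$. We work in a thin rectangle adjacent to $\Gamma'$, and slightly longer, in which $\kappa=1$, $\chi>0$ and $y_\theta>0$. We shrink it finitely many times without comment. The first lemma prevents a loss of derivatives.

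\begin{lemma}
\label{lem:gain}
The restrictions of $w$ and $g:=w_\theta/y_\theta$ to $\Gamma'$ are smooth functions of $(\beta,\mu,a,F,h)$ with values in $\CC^{m+2}(\Gamma')$.
\end{lemma}

\begin{proof}
The pulled-back problem is uniquely solvable and its coefficients are smooth in the parameters. So its solution is smooth in them, with values in $H^1$ of the rectangle. Each step below consists of products, quotients and local linear estimates for the Laplacian, and so preserves smooth dependence.

Since $b\in\CC^m$, elliptic regularity applied to \eqref{eq:conf} gives $u,\chi\in\CC^{m+1}$. With $p=\chi_\zeta/\chi\in\CC^m$, both $w$ and $y$ satisfy
\[
w_{\zeta\bar\zeta}=-pw_{\bar\zeta}-\bar pw_\zeta,\qquad w_s|_{s=0}=0 .
\]
Hence $w,y\in\CC^{m+2}$. The function $g=w_\zeta/y_\zeta\in\CC^{m+1}$ extends the real boundary function $w_\theta/y_\theta$, and
\begin{equation}
\label{eq:g}
g_{\bar\zeta}=2i\,(y_{\bar\zeta}/y_\zeta)\,p\im g .
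\end{equation}
Now $s\chi_\zeta$ vanishes on $s=0$, and $\Delta(s\chi_\zeta)=2\chi_{s\zeta}-\mu s(b^2\chi)_\zeta\in\CC^{m-1}$. So $sp\in\CC^{m+1}$ and $s\nabla p\in\CC^m$. Also $(\im g)/s\in\CC^m$, because $\im g$ vanishes on $s=0$. It follows that
\[
\nabla(p\im g)=p\nabla\im g+\frac{\im g}s\,s\nabla p\in\CC^m .
\]
The right side of \eqref{eq:g} is thus in $\CC^{m+1}$. Hence $\Delta\im g\in\CC^m$, and Dirichlet regularity gives $\im g\in\CC^{m+2}$. Then \eqref{eq:g} gives $\re g\in\CC^{m+2}$.
\end{proof}

Let a dot denote the derivative at $h=0$ in a direction $h\in X$, taken at $(\mu,a,F)=(\Lambda,a^0,0)$. Define
\[
(Lh)(\beta)=\dot w=\dot u/\chi\quad\text{evaluated at }s=0,\ \theta=\vartheta(\beta).
\]
The two expressions agree by \eqref{eq:double}.

\begin{lemma}
\label{lem:onto}
For large $n$ there is a bounded linear map $Q:\CC^{m+3}(I_2)\to X$ with $LQf=f$ on $I_2$.
\end{lemma}

\begin{proof}
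Write $u=u_\beta[a^0]$, $V=\Lambda e^{2s}$ and $P=\re(h+h')$. Near $\supp\kappa$, differentiating \eqref{eq:conf} gives
\[
(\Delta+V)\dot u=-2VPu,\qquad (\dot u_s+\beta\dot u)|_{s=0}=-\beta Pu .
\]
First let $P=\re(ce^{N\zeta})$, with $c\in\mathbb C$ and $N$ a positive integer. We seek an approximate solution $\kappa\re\bigl(ce^{N\zeta}\sum_{j\ge1}N^{-j}A_j\bigr)$. This leads to
\begin{align*}
4\partial_{\bar\zeta}A_1&=-2Vu,& A_1|_{s=0}&=-\beta u,\\
4\partial_{\bar\zeta}A_{j+1}&=-(\Delta+V)A_j,& A_{j+1}|_{s=0}&=-(\partial_s+\beta)A_j .
\end{align*}
As $\partial_s=2\partial_{\bar\zeta}-i\partial_\theta$, these relations determine the Taylor series of each $A_j$ in $s$. On $s=0$ they give
\[
A_2=(V+\beta^2)u-i\beta u_\theta,\qquad
A_3=-(Vu)_\zeta+\tfrac12VA_1+i\partial_\theta A_2-\beta A_2 .
\]
At $\theta=\vartheta(\beta)$ both $u$ and $\nabla u$ vanish, by \eqref{eq:double} and the Robin condition. So at this point $A_1=A_2=0$ and $A_3=\beta u_{\theta\theta}$.

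Truncate the sum and the Taylor series at a high order. The difference between $\dot u$ and the approximation solves the mixed problem on $D$ with interior and boundary sources of two kinds. Those of the first kind are bounded, with as many derivatives as we wish, by as high a power of $1/N$ as we wish. Those of the second kind arise from $\kappa$ and $\kappa_0$. They are products of $e^{N\zeta}$ or its conjugate with smooth functions which grow at most polynomially in $N$ and are supported in $\supp\kappa_0$, away from $\Gamma'$. The Green function with pole on $\Gamma'$ is smooth there. Integration by parts in $\theta$ shows that their contribution on $\Gamma'$ decays faster than any power of $N$.

The same holds after differentiation in $\beta$. All bounds are uniform in large $n$, since the derivatives of $a^0$ and $\vartheta$ are. Therefore
\begin{equation}
\label{eq:symbol}
Lh=\re\Bigl[c\,e^{iN\vartheta}\bigl(c_0N^{-3}+r_NN^{-4}\bigr)\Bigr]+O(|c|N^{-5})\quad\text{in }C^{m+4}(I).
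\end{equation}
Here $c_0(\beta)=\beta w^0_{\theta\theta}(e^{i\vartheta(\beta)})$, and $c_0$, $1/c_0$ and $r_N$ are bounded in $C^{m+5}(I)$ independently of $n$ and $N$.

Given $f\in\CC^{m+3}(I_2)$, use a fixed extension operator to write $f/c_0$ as a $2\pi$-periodic function of $\phi$ with mean zero, $f/c_0=\re\sum_{j\ge1}f_je^{ij\phi}$. Define $h=Q_0f$ by
\[
h+h'=\sum_{j\ge1}(nj)^3f_je^{nj\zeta}.
\]
Since conjugation is bounded on periodic H\"older spaces, $Q_0$ is bounded into $X$. As $n\vartheta=\phi$, summing \eqref{eq:symbol} gives
\[
LQ_0f-f=\frac1n\re\sum_{j\ge1}\frac{f_j}j\,r_{nj}e^{ij\phi}+O(n^{-2}\|f\|).
\]
If functions $r_j$ are bounded in $C^1(I)$, then $\|\sum x_jr_je^{ij\phi}\|_{L^2}\le C\|x\|_{\ell^2}$. To see this, write $r_j$ as its initial value plus the integral of $r_j'$, and use the inequalities of Minkowski and Bessel. Applying this to the derivatives of order up to $m+4$, we obtain
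\[
\|LQ_0f-f\|_{\CC^{m+3}}\le C\|LQ_0f-f\|_{H^{m+4}}\le \frac Cn\|f\|_{\CC^{m+3}} .
\]
For large $n$ we may take $Q=Q_0(LQ_0)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:control}]
Fix $n$. Given $(\mu,a,F,\tau)$, regard the boundary values of $w$ and $g$ as functions of $(\beta,\theta)$. Let $\Theta=\vartheta(I_2)$ and fix $\theta^0\in\Theta$. We seek $h\in X$ and $\gamma\in\CC^{m+2}(\Theta)$ such that, for $\theta\in\Theta$,
\begin{equation}
\label{eq:system}
\begin{gathered}
g(\gamma(\theta),\theta)=0,\qquad w_\beta(\gamma(\theta),\theta)-\tau'(\gamma(\theta))=0,\\
w(\gamma(\theta^0),\theta^0)-\tau(\gamma(\theta^0))=0 .
\end{gathered}
\end{equation}
The function $\gamma$ is inserted only in the variable $\beta$, in which we have $q=m+7$ derivatives. By Lemma~\ref{lem:gain}, the left sides therefore define a $C^1$ map of the data and the unknowns into $\CC^{m+2}(\Theta)^2\times\R$.

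Differentiating \eqref{eq:double} shows that on the curve $\theta=\vartheta(\beta)$,
\[
w^0_\beta=0,\qquad w^0_{\theta\beta}=-\vartheta'w^0_{\theta\theta},\qquad w^0_{\beta\beta}=(\vartheta')^2w^0_{\theta\theta}>0 .
\]
So $(h,\gamma)=(0,\vartheta^{-1})$ solves \eqref{eq:system} for the data $(\Lambda,a^0,0,0)$. At this solution the linearised system, with right side $(f_1,f_2,f_3)$, is
\[
\dot w_\theta+w^0_{\theta\beta}\dot\gamma=y_\theta f_1,\qquad
\dot w_\beta+w^0_{\beta\beta}\dot\gamma=f_2,\qquad
Lh(\vartheta^{-1}(\theta^0))=f_3 .
\]
The second equation determines $\dot\gamma$, and the first then becomes $(Lh)'=\vartheta'y_\theta f_1+f_2$. The system thus amounts to prescribing $Lh$ in $\CC^{m+3}(I_2)$. By Lemma~\ref{lem:onto} it has a bounded right inverse.

Restrict $(h,\gamma-\vartheta^{-1})$ to the range of this right inverse. The implicit function theorem gives a locally unique solution of \eqref{eq:system}, continuous in the data. Let $H$ be its first component. For the data $(\Lambda,a^0+\tau a^+,0,\tau)$ and $h=0$ we have $w=w^0+\tau$, so $(0,\vartheta^{-1})$ is still a solution and $H=0$.

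Finally, \eqref{eq:system} shows that $w(\gamma(\theta),\theta)-\tau(\gamma(\theta))$ has zero derivative and vanishes at $\theta^0$. If $\mathcal U$ is small, then $\gamma(\Theta)\supset I_1$ and $w_{\theta\theta}>0$ on $\Gamma'$. Hence, for each $\beta\in I_1$, the convex function $w(\beta,\cdot)$ has a critical point with value $\tau(\beta)$.
\end{proof}

\section{Proof of Theorem~\ref{th:real}}
\label{sec:real}

We join $A$ to $D$ by five chains of small rooms. The model room is the square $(0,1)\times(-\frac12,\frac12)$, with Robin parameter $\beta\in[0,\infty]$ on the middle third of its upper side and the Dirichlet condition elsewhere. Take the harmonic function whose Dirichlet datum is a unit mass at $(1,0)$, and let $R(\beta)$ be its inward normal derivative at $(0,0)$. The function $R$ is continuous on $[0,\infty]$. It is positive and strictly decreasing by the maximum principle and Hopf's lemma. By coercivity it is holomorphic and bounded for $\re\beta>0$.

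\begin{lemma}
\label{lem:dense}
The additive group generated by the real constants and the functions $\beta\mapsto\log R(b\beta)$, $b>0$, is dense in $Y$.
\end{lemma}

\begin{proof}
Put $x=\log\beta$ and $G(x)=\log R(e^x)$. All derivatives of $G$ are bounded by Cauchy's estimates, $G'\in L^1(\R)$, and $\int G'\ne0$. For $c,t\in\R$ and integers $p\to\infty$,
\[
p\bigl(G(x+t+c/p)-G(x+t)\bigr)\longrightarrow cG'(x+t)\quad\text{in }Y .
\]
So it suffices to show that the constants and the translates of $G'$ span a dense subspace.

A continuous functional on $Y$ is the sum of a point mass at $\infty$ and a distribution $T$. Here $T$ is a finite measure on a half-line plus a compactly supported distribution. If the functional annihilates the translates of $G'$, then $\widehat T$ vanishes near $0$, because $\widehat{G'}(0)\neq0$. But $\widehat T$ is holomorphic in a half-plane and continuous up to the real axis, so $T=0$. If the functional also annihilates the constants, it is zero. The Hahn--Banach theorem completes the proof.
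\end{proof}

The next lemma is a version of the classical asymptotics for a small window in a Dirichlet wall (cf.~\cite{gad}). We allow complex values.

\begin{lemma}
\label{lem:window}
Let $B$ be a fixed disc centred at $\zeta=0$. Let $v\in H^1(B)$ vanish on $\{s=0,\ |\theta|\ge\varepsilon\}$ and satisfy $\Delta v+Vv=0$ off this set, with $V$ uniformly bounded. For small $\varepsilon$ we have $|v(0,\theta)|\le C\varepsilon\|v\|_{L^1}$. If $\varepsilon\to0$ and $v\to v_0$ in $L^1(B)$, then, as measures,
\[
\varepsilon^{-2}v(0,\theta)\,d\theta\longrightarrow\frac\pi4\bigl(\partial_sv_0(0+,0)-\partial_sv_0(0-,0)\bigr)\delta_0 .
\]
\end{lemma}

\begin{proof}
We may assume $\|v\|_{L^1}\le1$. Since $\Delta|v|\ge-|V||v|$ in $B$, the function $v$ is bounded on a smaller disc $B'$. On each half of $B'$, let $z$ solve $\Delta z=-Vv$, with $z=v$ on the semicircle and $z=0$ on the diameter. Near $0$, $z$ is bounded in $\CC^1$ on each side. Let $f(\theta)$ be the jump of $z_s$ across $s=0$.

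The function $v-z$ vanishes on the wall and on $\partial B'$, and $-\Delta(v-z)$ is the measure $f\,d\theta$ on the window. The nonnegative function
\[
W_\varepsilon=\tfrac12\bigl(\re\sqrt{\zeta^2+\varepsilon^2}-|s|\bigr)
\]
solves the same equation with $f=1$, vanishes on the wall, and is $O(\varepsilon^2)$ on $\partial B'$. By the maximum principle, $|v-z-f(0)W_\varepsilon|\le C\varepsilon^{1/2}W_\varepsilon+C\varepsilon^2$. On the window this gives
\[
v=\tfrac12f(0)\sqrt{\varepsilon^2-\theta^2}+O(\varepsilon^{3/2}).
\]
Also $v-z\to0$, so $z\to v_0$ in $C^1$ on each side near $0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:real}]
Choose $\rho_0$ so small that, for $\|h\|_X\le\rho_0$, the inequalities \eqref{eq:order} persist for $\Phi_h(D)$, with $\lambda_1(\Phi_h(D))$ in place of $j_0^2$. We suppress $h$ from the notation. The limits below are uniform in $h$, and the continuity in (ii) holds, by the comment after Lemma~\ref{lem:conv}. We normalise eigenfunctions by $\int\psi\xi=1$, for a fixed nonzero $0\le\xi\in C_c^\infty(A)$.

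\emph{Step 1: the weights.} Let $p_j(\beta)>0$ be the inward derivative at the $j$th pole of the first eigenfunction of the weighted problem on $A$. Apply Lemma~\ref{lem:dense} to the five functions $\log(a_j/p_j)\in Y$. By adding the same combination to all five approximations, we make the integer coefficients nonnegative. By including constant factors $R(\infty)$, we make the numbers of factors equal. This gives an integer $\ell\ge1$, numbers $c_j>0$ and $b_{ij}\in(0,\infty]$, and a positive function $c\in Y$, such that
\begin{equation}
\label{eq:prod}
\frac{c_j^2\,p_j(\beta)}{c(\beta)}\prod_{i=1}^\ell R(b_{ij}\beta)
\end{equation}
is as close as we wish to $a_j$ in $Y$, for $j=1,\dots,5$.

\emph{Step 2: the chains.} For small $\omega>0$, consider the cells $D$, $e^{\ell\omega}A$ and
\[
Q_{ij}=\{(i-1)\omega<s<i\omega,\ |\theta-\theta_j|<\omega/2\},\qquad 1\le i\le\ell,\quad 1\le j\le5 .
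\]
The first two keep their weights. The room $Q_{ij}$ has weight $b_{ij}/\omega\ge1$ on the middle third of one radial side, and weight $\infty$ elsewhere. Its first eigenvalue tends to infinity as $\omega\to0$. By \eqref{eq:order}, the second eigenvalue of the disjoint union of the cells is simple. It is the first eigenvalue of $e^{\ell\omega}A$, and it tends to $\Lambda$ in $Y$ as $\omega\to0$.

Now open windows in the walls, centred at $(s,\theta)=(i\omega,\theta_j)$ for $0\le i\le\ell$. Their half-width in $\theta$ is $c_j\varepsilon$ for $i=0$, and $\varepsilon$ otherwise. The resulting domain $G$ has four holes: the gap between the fifth and first chains opens to the outside through the part missing from the annulus. As $\varepsilon\downarrow0$, the form domains decrease to that of the disjoint union. The resolvents converge monotonically, and hence in norm, since they are compact. Lemma~\ref{lem:conv} applies.

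Assign level $0$ to the annular sector, levels $1,\dots,\ell$ to the rooms going inwards, and level $\ell+1$ to $D$. Let $x_i$ be the largest $L^1$-norm of the second eigenfunction $\psi$ on a cell of level $i$. On a cell of positive level the eigenvalue stays away from the spectrum. So the $L^1$-norm of $\psi$ there is at most a constant times the $L^1$-norm of its values on the windows. This follows from Green's formula, because solutions with bounded right side have bounded normal derivative near the windows. Lemma~\ref{lem:window} gives
\[
x_i\le C\varepsilon^2(x_{i-1}+x_i+x_{i+1}),\qquad 1\le i\le\ell+1,\quad x_{\ell+2}:=0 .
\]
Working down from $i=\ell+1$, we get $x_i\le C\varepsilon^2x_{i-1}$. Hence $x_i\le C\varepsilon^{2i}$.

The second assertion of Lemma~\ref{lem:window} now shows, by induction on $i$, that $\varepsilon^{-2i}\psi$ converges on level $i\ge1$. The limit has point masses as its Dirichlet data, at the windows leading to level $i-1$. Each mass equals $\pi/4$ times the inward derivative, in the coordinate $\zeta$, of the limit on level $i-1$. At the last window there is the additional factor $c_j^2$.

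These limits are uniform for $\beta\in[\beta_-,\infty]$, since the argument applies along any convergent sequence of parameters. The bounds on $x_i$ also hold for complex $\beta$ near $I$. By Vitali's theorem and local energy estimates, $\varepsilon^{-2\ell-2}\psi$ therefore converges in $Y(H^1(E))$ to a solution of \eqref{eq:core}.

After dilation by $1/\omega$, the problem in $Q_{ij}$ differs from the model problem with parameter $b_{ij}\beta$ by a relative error $O(\omega)$ in the form. So, as $\omega\to0$, the coefficients of this solution of \eqref{eq:core} tend in $Y$ to the functions \eqref{eq:prod}, after division by a positive constant times $c(\beta)$. We fix $\omega$ small, then $\varepsilon$ small, and renormalise $\psi$ accordingly. Then the weighted problem on $G$ satisfies (i) and (ii), and $|G|$ is close to $M$. It also satisfies (iii): by Lemma~\ref{lem:h3}, $-\partial_\nu\psi>0$ at the midpoint of $e^{\ell\omega}\Gamma_2$.

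\emph{Step 3: removing the weights.} We make three further approximations.

First, exhaust $G$ by smooth subdomains with four holes which agree with $G$ near the finitely many closed Robin arcs. Impose the Dirichlet condition on the rest of their boundaries. Functions vanishing near the Dirichlet part of $\partial G$ are dense in the form domain, so the resolvents converge monotonically. Let $G'$ be a sufficiently large such subdomain.

Second, replace the weight on $\partial G'$ by
\[
b=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\alpha^2\cos^2t}\,dt,
\]
where $\alpha\ge0$ is a smooth function on $\partial G'$. We choose $\alpha$ to reproduce the given weights on the Robin arcs, which is possible because they are at least $1$, and let it increase to infinity elsewhere. The resolvents again converge monotonically. In both cases compactness gives convergence in norm.

Third, following \cite{dd}, displace the boundary point with arc length parameter $t$ outwards by $\alpha(t)(1+\sin Nt)/N$. Here $N\to\infty$ through multiples of $2\pi$ divided by the length of the boundary component. These domains are smooth, uniformly Lipschitz, and have four holes. The arcs $\Gamma$ and $e^{\ell\omega}\Gamma_2$ do not move, since $\alpha=0$ on them.

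The new length elements converge weakly$^*$ to $b\,dt$. Traces of weakly convergent $H^1$-functions, viewed as functions of $t$, converge strongly in $L^2$. We can therefore pass to the limit in the weak formulation with weakly convergent right sides. By Rellich's theorem, for finite $\beta$ the resolvents of the unweighted problem \eqref{eq:robin} converge in norm to those of $G'$ with weight $b$. The same holds for $\beta=\infty$, because the Dirichlet resolvent of the perturbed domain lies between that of $G'$ and any of its own Robin resolvents.

At each of the three stages, Lemma~\ref{lem:conv}, local energy estimates and Lemma~\ref{lem:h3} show that (i)--(iii) persist. The area changes arbitrarily little. The last domain is the required $\Omega_0$.
\end{proof}

\end{document}
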